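\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakm}{{\mathfrak m}}
\newcommand{\demph}[1]{{\sl #1}}
\newcommand{\lb}[1]{\boldsymbol{[}_{#1}}
\newcommand{\rb}[1]{\boldsymbol{]}_{#1}}

\title[Schubert calculus on flag manifolds is not uniformly real]{Schubert calculus on flag
  manifolds\\is not uniformly real}
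\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
 There are real flags for which every Schubert problem on a Grassmannian has only real solutions.
 We prove that when $n$ is large, no three real flags have this property on the manifold of complete
 flags in $\C^n$.
 Thus no choice of flags repairs the Shapiro conjecture for all Schubert problems on flag manifolds,
 and no choice of valuation removes the weights from the Hodges--Yin rule for Schubert structure
 constants.
 The proof uses Ramsey's theorem to find, within any triple of flags, a square system of bilinear
 equations that degenerates to $t^3=\delta$.
\end{abstract}
\maketitle

The cubic $t^3=\delta$ has two nonreal roots for every real $\delta\neq 0$, and so does any cubic close
enough to it.
To make all solutions of a polynomial system real, its coefficients must be kept away from such
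degenerations.
When many systems share their coefficients, it may be impossible to do this for all of them, because
Ramsey's theorem forces some part of any large configuration to be very degenerate.
We show that this happens in the Schubert calculus.

Fulton~\cite{Fu84} asked how many solutions to a problem of enumerative geometry can be real.
For Schubert problems on Grassmannians, all of them can.
Sottile~\cite{So97} proved this for lines and Vakil~\cite{Va06} in general.
Vakil used a sequence of degenerations that does not depend on the problem, and he conjectured that his
methods extend to flag manifolds.
Mukhin, Tarasov, and Varchenko~\cite{MTV} proved the Shapiro conjecture, which names the flags: if they
osculate the rational normal curve at distinct real points, then every Schubert problem on every
Grassmannian is transverse and has only real solutions.
Reality on Grassmannians is therefore \demph{uniform}, in that one choice of flags serves all problems.

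Osculating flags do not serve on flag manifolds~\cite{So00}.
This led to the monotone conjecture~\cite{RSSS}, which keeps the flags and restricts the problems.
Our main result is that no other flags serve either.

\begin{maintheorem}\label{T:main}
 There is an integer $n_0$ with the following property.
 For any $n\geq n_0$ and any three real flags $F^1,F^2,F^3$ in $\R^n$, there is a Schubert problem
 $(w_1,w_2,w_3)$ on the manifold $\Fl(n)$ of complete flags for which
 \begin{equation}\label{Eq:intersection}
   X_{w_1}F^1\,\cap\, X_{w_2}F^2\,\cap\, X_{w_3}F^3  \tag{$\dagger$}
 \end{equation}
 is not transverse or contains a nonreal point.
\end{maintheorem}

For general flags every such intersection is transverse, so the second alternative holds.
The theorem rules out any proof of reality on flag manifolds, by degeneration or otherwise, that produces
flags independent of the problem.
It also gives a single enumerative problem whose solutions cannot all be real.
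Let $Y_kF$ be the union of the Schubert varieties of codimension $k$.
It consists of the flags that can be reached from $F$ in at most $\binom{n}{2}-k$ moves, each of which
changes one subspace.

\begin{maincorollary}\label{C:distance}
 There are $n$ and $k_1+k_2+k_3=\binom{n}{2}$ such that every transverse intersection
 $Y_{k_1}F^1\cap Y_{k_2}F^2\cap Y_{k_3}F^3$ given by real flags in $\R^n$ contains a nonreal point.
\end{maincorollary}

Hodges and Yin~\cite{HY} recently gave a positive rule for Schubert structure constants.
It depends on a choice of valuation, and it counts labels with weights that are ramification indices.
They give an example in which one valuation produces a weight of two while another makes all weights one.
If some valuation made all weights one for all problems, their rule would simply count labels.

\begin{maincorollary}\label{C:weights}
 Let $n\geq n_0$.
 For every valuation allowed in the rule of Hodges and Yin, some triple of permutations in $S_n$ has a
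 consistent label of weight greater than one.
\end{maincorollary}

We do not settle whether each individual Schubert problem on a flag manifold can have all of its solutions
real when the flags may depend on the problem.
The problem in Theorem~\ref{T:main} varies with the flags, and the varieties in
Corollary~\ref{C:distance} are reducible.
We also make no attempt to estimate $n_0$.

The proof follows Hein and Sottile~\cite{HS} in relating Schubert problems to square systems of bilinear
equations, though we go in the other direction and build the Schubert problem from the system.
Several other ingredients have precedents.
Ramsey's theorem was used to extract rapidly growing configurations in~\cite{BLN,BM}.
The matrices we extract satisfy the Monge inequalities that underlie~\cite{HY}, and we measure triples of
flags with the coordinates of Fock and Goncharov~\cite{FG}.
Lemma~\ref{L:split} is a case of the lifting of positroid varieties to Richardson varieties~\cite{KLS}, and
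detecting nonreal solutions through binomial initial systems is a standard technique~\cite{St94}.

Section~\ref{S:rigid} shows that uniform reality passes from a triple of flags to smaller triples and to
certain bilinear systems.
Section~\ref{S:Ramsey} uses Ramsey's theorem to force the coefficients of those systems into a prescribed
hierarchy of sizes.
Section~\ref{S:system} exhibits a system that has nonreal solutions under this hierarchy, and then deduces
the results above.

%
\section{Rigid chains and bilinear systems}\label{S:rigid}

Throughout, $V$ is a real vector space and flags are complete.
The reference flags are real, while the subspaces we solve for lie in $V\otimes\C$.

\subsection{Schubert problems}
The \demph{position} of a subspace $P$ relative to a flag $F$ is the list of the numbers $\dim(P\cap F_j)$.
The position of a chain of subspaces is the list of the positions of its members.
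The flags with a given position relative to $F$ form a Schubert cell.
These cells are indexed by permutations $w\in S_n$, where $n=\dim V$.
We write $X_wF$ for the closure of the cell and $|w|$ for its codimension.
A \demph{Schubert problem} is a triple of permutations with $|w_1|+|w_2|+|w_3|=\binom{n}{2}$.

Flags $F,F'$ are \demph{opposite} if there is a basis $e_1,\dotsc,e_n$ with
$F_j=\langle e_1,\dotsc,e_j\rangle$ and $F'_j=\langle e_{n-j+1},\dotsc,e_n\rangle$ for all $j$.
We call it an \demph{adapted basis}.
A triple $(F^1,F^2,F^3)$ is \demph{general} if
\begin{enumerate}
 \item each nonempty intersection of three Schubert cells, one for each flag, has pure dimension
       $\binom{n}{2}-|w_1|-|w_2|-|w_3|$, and
 \item $F^1$ and $F^2$ are opposite, and in an adapted basis all Pl\"ucker coordinates of every
       $F^3_j$ are nonzero.
\end{enumerate}
By Kleiman's theorem~\cite{Kl74}, a dense Zariski-open set of triples is general.

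\begin{definition}
 Fix three real flags.
 A chain of subspaces is \demph{rigid} if it is an isolated point in the set of all chains that have the
 same positions relative to these flags.
 The triple of flags is \demph{uniformly real} if every rigid chain is real.
\end{definition}

We will always prove rigidity in the same way: we map the set of chains with the same positions injectively
and continuously to a space in which the image of our chain is isolated.

The \demph{refinement} of a chain by a flag $F$ is the flag obtained by inserting the subspaces
$Q=P+(P'\cap F_k)$ between each pair $P\subset P'$ of consecutive members, where $0$ and the whole space
count as members.

\begin{lemma}\label{L:refine}
 Let $\Phi$ be the refinement of a chain by $F$.
 A flag with the same position as $\Phi$ relative to $F$ is the refinement by $F$ of its own corresponding
 subchain.
\end{lemma}

\begin{proof}
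 The subspace $Q=P+(P'\cap F_k)$ satisfies
 \[
   \dim(Q\cap F_k)=\dim(P'\cap F_k)\,,\qquad
   \dim Q=\dim P+\dim(P'\cap F_k)-\dim(P\cap F_k)\,.
 \]
 These equations involve only positions.
 For any $P\subset Q\subset P'$, the first implies that $Q$ contains $P+(P'\cap F_k)$, and then the second
 gives equality.
\end{proof}

\begin{lemma}\label{L:start}
 Suppose that there are real flags in $\R^n$ for which every intersection~\eqref{Eq:intersection} is
 transverse and has only real points.
 Then there is a general, uniformly real triple of flags in $\R^n$.
\end{lemma}

\begin{proof}
 There are finitely many Schubert problems, and the hypothesis persists under small real perturbations.
 We may therefore assume that the triple is general.
 By Lemma~\ref{L:refine}, the refinement of a rigid chain by $F^1$ is a rigid flag.
 That is, it is an isolated point of an intersection of three Schubert cells.
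 By~(1) it solves a Schubert problem, so it is real, and so is the chain.
\end{proof}

\subsection{Smaller triples of flags}
A flag $F$ induces flags on a subspace $W$ and on $V/W$.
Their members are the subspaces $F_j\cap W$ and $(F_j+W)/W$.

\begin{lemma}\label{L:coordinate}
 Let $(F^1,F^2,F^3)$ be uniformly real, with $F^1$ and $F^2$ opposite.
 If $W$ is spanned by a subset of an adapted basis, then the triples induced on $W$ and on $V/W$ are
 uniformly real.
\end{lemma}

\begin{proof}
 Let $W'$ have the same positions as $W$ relative to $F^1$ and $F^2$.
 If $e_i\in W$, then $\dim(W'\cap F^1_i)+\dim(W'\cap F^2_{n-i+1})=\dim W'+1$.
 Thus $W'$ contains $F^1_i\cap F^2_{n-i+1}=\langle e_i\rangle$, and so $W'=W$.

 The position of a subspace $P\subset W$ relative to a flag determines its position relative to the induced
 flag.
 The same holds for $P/W$ when $P\supset W$.
 Hence a rigid chain in $W$, or the preimage of a rigid chain in $V/W$, becomes a rigid chain in $V$ when
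 $W$ is adjoined to it.
\end{proof}

Let $(F^1,F^2,F^3)$ be a general triple in $\R^N$ with adapted basis $e_1,\dotsc,e_N$, and let $m<N$.
Write $v_i$ for the image of $e_i$ under the projection $\pi\colon\R^N\to\R^N/F^3_{N-m}\simeq\R^m$.
By~(2), any $m$ of the vectors $v_i$ are independent.

\begin{lemma}\label{L:blocks}
 Suppose that this triple is uniformly real, and let
 $p_1,\dotsc,p_m$, $y_1,\dotsc,y_m$, $q_1,\dotsc,q_m$ be a subsequence of $v_1,\dotsc,v_N$.
 Then the flags
 \[
   G^1_j=\langle p_1,\dotsc,p_j\rangle\,,\qquad
   G^2_j=\langle y_1,\dotsc,y_j\rangle\,,\qquad
   G^3_j=\langle q_{m-j+1},\dotsc,q_m\rangle
 \]
 form a uniformly real triple in $\R^m$.
\end{lemma}

\begin{proof}
 By Lemma~\ref{L:coordinate} we may assume that $N=3m$.
 Write $\C^{3m}=V_1\oplus V_2\oplus V_3$ for the three blocks of coordinates, each of which $\pi$ maps
 isomorphically onto $\C^m$.
 For $P\subset\C^m$ of dimension $a$, set $\widetilde P:=\bigoplus_s V_s\cap\pi^{-1}(P)$.

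 Let $Q$ have the same positions as $\widetilde P$.
 It has dimension $3a$, it meets each of $V_1$ and $V_3$ in dimension $a$, and it meets each of $V_1+V_2$
 and $V_2+V_3$ in dimension $2a$.
 It therefore meets $V_2$ in dimension at least $a$, and it is the direct sum of three $a$-dimensional
 subspaces $Q\cap V_s$.
 As $\dim(Q\cap\ker\pi)=2a$, the image $P':=\pi(Q)$ has dimension $a$, so that $Q=\widetilde{P'}$.
 For $j\leq m$, the dimensions of the intersections of $Q$ with $F^1_j$, $F^1_{m+j}$, and $F^2_j$ are
 \[
   \dim(P'\cap G^1_j)\,,\qquad a+\dim(P'\cap G^2_j)\,,\qquad\mbox{and}\qquad \dim(P'\cap G^3_j)\,.
 \]
 Thus $P'$ has the same positions as $P$.
 It follows that $P\mapsto\widetilde P$ sends a rigid chain to a rigid chain.
 That chain is real, and hence so is its image under $\pi$.
\end{proof}

\subsection{Noncrossing bilinear systems}
Disjoint subsets of $\{1,\dotsc,r\}$ are \demph{noncrossing} if there are no $i<j<i'<j'$ with $i,i'$ in one
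of the subsets and $j,j'$ in another.
Write $\C^S$ for the coordinate subspace indexed by a set $S$.

\begin{definition}
 Let $g$ be a real matrix.
 Choose noncrossing sets $S_1,S_2,\dotsc$ of its columns and noncrossing sets $T_1,T_2,\dotsc$ of its rows.
 These define a \demph{noncrossing system}
 \begin{equation}\label{Eq:system}
    \varphi_t\; g\; z_s\ =\ 0\qquad\mbox{for all $s$ and $t$}\,.
 \end{equation}
 Its unknowns are column vectors $z_s\in\P(\C^{S_s})$ and row vectors $\varphi_t\in\P(\C^{T_t})$.
 The matrix $g$ is \demph{bilinearly real} if every isolated solution of every noncrossing system is real.
\end{definition}

This property is preserved by scaling rows and columns by nonzero real numbers, by passing to a submatrix,
and by reversing the order of the rows and columns.

A subspace $E\subset\C^r$ \demph{splits} along a partition of $\{1,\dotsc,r\}$ if it is the direct sum of its
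intersections with the subspaces $\C^S$, for $S$ a part.
Let $F,F'$ be the opposite flags for which the standard basis is adapted, and let $\Phi(E)$ be the
refinement of $E$ by $F$.
Its members are the subspaces $E\cap F_j$ and $E+F_j$.

\begin{lemma}\label{L:split}
 Suppose that $E$ splits along a partition with noncrossing parts.
 A flag with the same positions as $\Phi(E)$ relative to $F$ and $F'$ has the form $\Phi(\bar E)$, where
 $\bar E$ splits along the same partition into summands of the same dimensions.
\end{lemma}

\begin{proof}
 The flag has the form $\Phi(\bar E)$ by Lemma~\ref{L:refine}.
 For an interval $I=[i,j]$ with complement $I^c$, we have $\C^I=F_j\cap F'_{r-i+1}$ and
 $\C^{I^c}=F_{i-1}+F'_{r-j}$.
 The positions of $\bar E\cap F_j$ and $\bar E+F_{i-1}$ relative to $F'$ therefore determine
 $\dim(\bar E\cap\C^I)$ and $\dim(\bar E\cap\C^{I^c})$, and these are the same as for $E$.
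 If $I$ is a union of parts, they sum to $\dim\bar E$, so $\bar E$ is stable under the coordinate
 projection onto $\C^I$.

 Let $S$ be a part.
 As the parts are noncrossing, the interval $[\min S,\max S]$ is a union of parts, and so is each gap
 between consecutive elements of $S$.
 The projection onto $\C^S$ is the projection for that interval minus those for the gaps.
 It thus preserves $\bar E$, and it has the same rank on $\bar E$ as on $E$.
\end{proof}

Let $A,B,C$ be flags in $\R^n$, with $A$ opposite to both $B$ and $C$.
Choose bases $\beta_1,\dotsc,\beta_n$ adapted to $(B,A)$ and $\gamma_1,\dotsc,\gamma_n$ adapted to $(C,A)$.
Then
\begin{equation}\label{Eq:transition}
   \beta_i\ =\ \sum_{k\geq i} u_{k,i}\,\gamma_k
\end{equation}
for a lower triangular matrix $u$, which we call the \demph{transition matrix} of $(A,B,C)$.

\begin{lemma}\label{L:bilinear}
 If $n=2r$ and $(A,B,C)$ is uniformly real, then the lower left $r\times r$ block $g$ of the transition
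 matrix is bilinearly real.
\end{lemma}

\begin{proof}
 We have $V=B_r\oplus A_r$.
 In the bases $\beta_1,\dotsc,\beta_r$ and $\gamma_{r+1},\dotsc,\gamma_{2r}$, the matrix $g$ represents the
 projection $B_r\to A_r$ along $C_r$.
 The coordinate flags for these bases consist of the subspaces
 \begin{equation}\label{Eq:four_flags}
    B_j\mbox{ and }A_{r+j}\cap B_r\ \mbox{ in }B_r\,,\qquad
    C_{r+j}\cap A_r\mbox{ and }A_j\ \mbox{ in }A_r\,.
 \end{equation}
 Given a solution of~\eqref{Eq:system}, let $E\subset B_r$ be the span of the $z_s$ and let $E'\subset A_r$
 be the common kernel of the $\varphi_t$.
 Complete the sets $S_s$, and also the sets $T_t$, to partitions by adding singletons.
 Then $E$ and $E'$ split along these noncrossing partitions, and $gE\subset E'$.
 Conversely, any pair $(E,E')$ with these properties and with summands of the same dimensions comes from a
 unique solution.

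 Form a flag $\Theta$ in $V$ whose members are sums $P\oplus Q$ with $P$ in $\Phi(E)$ and $Q$ in $\Phi(E')$,
 as follows.
 Start with $P=Q=0$, and increase $Q$ to $E'$, then $P$ to $E$, then $Q$ to $A_r$, and finally $P$ to $B_r$,
 one dimension at a time.
 At every stage $gP\subset Q$, so $P\oplus Q$ meets $C_r$ in dimension $\dim P$.

 Let $R$ have the same positions as $P\oplus Q$ relative to $A$, $B$, and $C$.
 Its intersections with $B_r$ and $A_r$ show that $R=\bar P\oplus\bar Q$, where $\bar P\subset B_r$ and
 $\bar Q\subset A_r$ have the dimensions of $P$ and $Q$.
 Its intersection with $C_r$ then shows that $g\bar P\subset\bar Q$.
 For $j\leq r$ it follows that
 \begin{align*}
  \dim(R\cap B_j)&=\dim(\bar P\cap B_j)\,,&
  \dim(R\cap A_{r+j})&=\dim Q+\dim(\bar P\cap A_{r+j})\,,\\
  \dim(R\cap A_j)&=\dim(\bar Q\cap A_j)\,,&
  \dim(R\cap C_{r+j})&=\dim P+\dim(\bar Q\cap C_{r+j})\,.
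 \end{align*}
 Thus $\bar P$ and $\bar Q$ have the same positions as $P$ and $Q$ relative to the
 flags~\eqref{Eq:four_flags}.
 By Lemma~\ref{L:split}, every flag with the same positions as $\Theta$ arises by our construction from a
 solution of~\eqref{Eq:system}, and this solution depends continuously on the flag.
 An isolated solution therefore gives a rigid flag $\Theta$.
 Then $\Theta$ is real, and so are $E$, $E'$, and the solution.
\end{proof}

%
\section{Layered matrices from uniformly real flags}\label{S:Ramsey}

Consider finitely many sequences $\zeta_\alpha$ of real numbers, and attach an integer $d(\alpha)$ to each
index $\alpha$.
We say that they are \demph{layered by $d$} if $\zeta_\alpha\to\infty$ for every $\alpha$, and
$\zeta_\alpha/\zeta_{\alpha'}\to\infty$ whenever $d(\alpha)>d(\alpha')$.
This section proves the following.

\begin{proposition}\label{P:layered}
 Suppose that general, uniformly real triples exist in $\R^N$ for arbitrarily large $N$.
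 Then for every $r$ there is a sequence of bilinearly real $r\times r$ matrices $g$ with nonzero entries
 such that the numbers $-\log|g_{k,i}|$ are layered by $k-i$.
\end{proposition}

Ramsey's theorem will give a matrix that is layered along its rows or along its columns.
We then use the symmetry among three flags to turn these layers into diagonals.

\subsection{Large cross ratios}
In a matrix $x$ with nonzero entries, define the \demph{area} of the rectangle with rows $k<k'$ and columns
$j<j'$ to be
\[
   \log\left|\frac{x_{k,j}\,x_{k',j'}}{x_{k,j'}\,x_{k',j}}\right|\,.
\]
Area is additive when a rectangle is subdivided, and it is unchanged by scaling rows and columns.
A \demph{square} is a rectangle with $k'=k+1$ and $j'=j+1$, and we write $L_{k,j}$ for its area.
Suppose that all squares have area at least $\Lambda>0$.
Removing an inversion from a term in the expansion of a minor multiplies its absolute value by at least
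$\exp(\Lambda)$.
Hence every term other than the diagonal term is smaller than the diagonal term by at least this factor.

\begin{lemma}\label{L:Monge}
 For all $m\geq 2$, $M$, and $\Lambda$, the following holds when $N$ is large.
 Let $v_1,\dotsc,v_N\in\R^m$, with any $m$ of them independent.
 Then there is a subsequence
 \[
   p_1,\dotsc,p_m,\ y_1,\dotsc,y_M,\ q_1,\dotsc,q_m
 \]
 such that, in a basis adapted to the opposite flags $G^1,G^3$ of Lemma~$\ref{L:blocks}$, the matrix $x$
 with columns $y_1,\dotsc,y_M$ has nonzero entries and all of its squares have area at least $\Lambda$.
\end{lemma}

\begin{proof}
 Fix an integer $T\geq\max\{1,\exp(\Lambda)\}$.
 Given a subsequence of length $m+2$ and an index $1\leq k<m$, let $a,b,c,d$ be its terms in places
 $k,\dotsc,k+3$.
 Project these to the plane from the span of the other $m-2$ terms, and write $[\,\cdot\,,\cdot\,]$ for the
 determinant there.
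 Color the subsequence by the set of those $k$ for which
 \begin{equation}\label{Eq:cross_ratio}
    \left|\frac{[a,c]\,[b,d]}{[a,b]\,[c,d]}\right|\ \geq\ T\,.
 \end{equation}
 By Ramsey's theorem, we may pass to a sequence, as long as we please, in which all subsequences of length
 $m+2$ have the same color.

 We claim that~\eqref{Eq:cross_ratio} then holds for every $k$.
 It suffices to find one subsequence for which it does.
 Project from the span of the first $k-1$ and the last $m-k-1$ terms.
 The other terms become distinct points of the real projective line, and we choose an affine coordinate
 that is finite at all of them.
 By the Erd\H{o}s--Szekeres theorem they contain a monotone subsequence of length $s=2T+4$.
 After changing the sign of the coordinate if necessary, it is $t_1<\dotsb<t_s$.
 Let $t_{i+1}-t_i$ be its smallest gap.
 If $i\leq T+2$, take $(a,b,c,d)=(t_i,t_{i+1},t_{s-1},t_s)$, so that $c-a\geq T(b-a)$ and $d-b>d-c$.
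 Otherwise take $(a,b,c,d)=(t_1,t_2,t_i,t_{i+1})$, so that $d-b\geq T(d-c)$ and $c-a>b-a$.
 This proves the claim.

 Now take any subsequence of length $2m+M$.
 The $k$th coordinate of a vector $y$ is proportional to
 $\det(p_1,\dotsc,p_{k-1},y,q_{k+1},\dotsc,q_m)$, so the entries of $x$ are nonzero.
 After projecting from $p_1,\dotsc,p_{k-1},q_{k+2},\dotsc,q_m$, the $k$th and $(k{+}1)$st coordinates are
 proportional to $[y,q_{k+1}]$ and $[p_k,y]$.
 Thus $\exp(L_{k,j})$ is the left side of~\eqref{Eq:cross_ratio} for
 $(a,b,c,d)=(p_k,y_j,y_{j+1},q_{k+1})$.
\end{proof}

\begin{lemma}\label{L:layers}
 For all integers $n,\Lambda\geq 2$, the following holds when $m$ is large.
 Every $m\times m$ matrix whose squares have positive area has an $n\times n$ submatrix whose squares satisfy
 \[
    L_{k,j}\ \geq\ \Lambda\, L_{k',j'}\qquad\mbox{whenever }\ d(k,j)>d(k',j')\,,
 \]
 where $d(k,j)$ is one of the four functions $k$, $-k$, $j$, $-j$.
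\end{lemma}

\begin{proof}
 Rows $k_1<k_2<k_3<k_4$ and columns $j_1<j_2<j_3<j_4$ determine four rectangles.
 The upper ones have rows $k_1,k_2$ and the lower ones have rows $k_3,k_4$, while the left ones have
 columns $j_1,j_2$ and the right ones have columns $j_3,j_4$.
 Say that one rectangle \demph{dominates} another if its area is at least $\Lambda$ times as large.
 For each of the two diagonally opposite pairs, record which rectangle dominates, or that neither does.
 By the product Ramsey theorem~\cite[\S 5.1]{GRS}, we may pass to a submatrix, as large as we please, in
 which this record is constant.

 The outcome that neither dominates is impossible.
 Indeed, fix a small rectangle in an upper corner and take $\Lambda^2$ adjacent rectangles diagonally
 opposite to it, all in the same pair of rows.
 If it dominates none of them, then their union dominates it.
 So in both pairs the lower rectangle dominates, or in both the upper, or in both the right, or in both
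 the left.
 By symmetry we may assume the first.

 Keep every fourth row and column, and consider two squares of the resulting matrix, one lower than the
 other.
 Let the lower square have rows $k,k+4$ and columns $j,j+4$ in the old numbering.
 It contains the two rectangles with rows $k+1,k+4$ whose columns are $j,j+1$ and $j+3,j+4$.
 The first dominates any rectangle in rows at most $k$ and columns at least $j+2$.
 The second dominates any rectangle in rows at most $k$ and columns at most $j+2$.
 The upper square is a rectangle of one of these kinds, or else is the union of one of each kind.
 In either case the lower square dominates it.
\end{proof}

\subsection{Triple ratios}
Let $A,B,C$ be flags in $\R^n$, each given by the initial segments of an ordered basis.
For $a+b+c=n$, let $\Delta_{a,b,c}$ be the absolute value of the determinant formed from the first $a$
vectors for $A$, the first $b$ for $B$, and the first $c$ for $C$.
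Suppose that none of these vanish.
For $a,b,c\geq1$ with $a+b+c=n$, the \demph{triple ratio}~\cite{FG} is
\[
   Z_{a,b,c}\ :=\
   \frac{\Delta_{a-1,b+1,c}\;\Delta_{a,b-1,c+1}\;\Delta_{a+1,b,c-1}}
        {\Delta_{a+1,b-1,c}\;\Delta_{a,b+1,c-1}\;\Delta_{a-1,b,c+1}}\,.
\]
It does not depend on the bases, and it is unchanged when the flags and the indices are permuted by the same
cyclic permutation.
For sequences, we write $f\sim f'$ if $f/f'\to1$.

\begin{lemma}\label{L:triple}
 Under the hypothesis of Proposition~$\ref{P:layered}$, for every $n\geq 3$ there is a sequence of uniformly
 real triples $(A,B,C)$ in $\R^n$, with all $\Delta_{a,b,c}\neq0$, such that the numbers $\log Z_{a,b,c}$
 are layered by $c$ or by $-c$.
\end{lemma}

\begin{proof}
 Fix a large integer $\Lambda$, and choose $m$ by Lemma~\ref{L:layers}.
 Choose $N$ by Lemma~\ref{L:Monge} with $M=2m$, so large that $\R^N$ has a general, uniformly real triple.
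 Apply Lemma~\ref{L:Monge} to the vectors $v_1,\dotsc,v_N$ of this triple, and then apply
 Lemma~\ref{L:layers} to the first $m$ columns of the resulting matrix.
 From now on, let $x$ be the $n\times n$ submatrix obtained in this way.
 Its squares have area at least $\Lambda$, so none of its minors vanish when $\Lambda$ is large.

 Apply Lemma~\ref{L:blocks}, taking as the middle block the $n$ chosen vectors $y_j$ followed by $m-n$ later
 ones.
 Next apply Lemma~\ref{L:coordinate} to the opposite flags $G^1$ and $G^3$, and take the quotient by the
 basis vectors of the rows that were not chosen.
 This gives a uniformly real triple in $\R^n$.
 Its flags are the standard flag $A$, the opposite coordinate flag $B$, and the flag $C$ spanned by the
 initial columns of $x$.

 Let $\Lambda\to\infty$ along a sequence for which Lemma~\ref{L:layers} always gives the same function $d$.
 The areas $L_{k,j}$ in $x$ are then layered by $d$.
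 The determinant $\Delta_{a,b,c}$ is the absolute value of the minor of $x$ in rows $a+1,\dotsc,a+c$ and
 columns $1,\dotsc,c$.
 Thus $\Delta_{a,b,c}\sim\prod_{j=1}^c|x_{a+j,j}|$, and cancelling common factors gives
 \[
    Z_{a,b,c}\ \sim\ \left|\frac{x_{a+c,c}\;x_{a+c+1,c+1}}{x_{a+c,c+1}\;x_{a+c+1,c}}\right|
      \ =\ \exp(L_{n-b,c})\,.
 \]
 The numbers $\log Z_{a,b,c}$ are therefore layered by one of $\pm b$ or $\pm c$.
 In the first case, replace $(A,B,C)$ by $(C,A,B)$.
\end{proof}

\begin{lemma}\label{L:transition}
 Suppose that all triple ratios tend to infinity along a sequence of triples $(A,B,C)$.
 Then the entries $u_{k,i}$ with $k\geq i$ of the transition matrix~\eqref{Eq:transition} are eventually
 nonzero, and for $i<k<n$ the square with upper left corner $(k,i)$ has area
 $\log Z_{n-k,\,i,\,k-i}+o(1)$.
\end{lemma}

\begin{proof}
 Use the bases $\gamma_n,\dotsc,\gamma_1$ for $A$, $\beta_1,\dotsc,\beta_n$ for $B$, and
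 $\gamma_1,\dotsc,\gamma_n$ for $C$.
 Up to a common factor, $\Delta_{a,b,c}$ is the absolute value $D(c,b)$ of the minor of $u$ in rows
 $c+1,\dotsc,c+b$ and columns $1,\dotsc,b$, where $D(c,0)=1$.
 For $k\geq i$, set
 \[
    \hat u_{k,i}\ :=\ D(k-i,i)\,/\,D(k-i,i-1)\,.
 \]
 For $i<k<n$ and $c=k-i$, we have
 \begin{equation}\label{Eq:hat}
   \frac{\hat u_{k,i}\,\hat u_{k+1,i+1}}{\hat u_{k,i+1}\,\hat u_{k+1,i}}\ =\
   \frac{D(c,i+1)\,D(c+1,i-1)\,D(c-1,i)}{D(c,i-1)\,D(c-1,i+1)\,D(c+1,i)}\ =\ Z_{n-k,\,i,\,c}\,.
 \end{equation}
 It suffices to show that $|u_{k,i}|\sim\hat u_{k,i}$, which we do by induction on $k+i$.

 Expand the minor that defines $D(c,i)$, where $c=k-i$.
 The terms containing its last diagonal entry $u_{k,i}$ sum to $\pm u_{k,i}\,D(c,i-1)$.
 Any other nonzero term is a nondiagonal product of entries that lie in the lower triangle of $u$ and to
 which the induction hypothesis applies.
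 Removing an inversion from such a product involves a rectangle inside the lower triangle.
 By~\eqref{Eq:hat}, the term is therefore negligible compared to
 $\prod_{j=1}^i\hat u_{c+j,j}=D(c,i)$.
 Hence $|u_{k,i}|\,D(c,i-1)\sim D(c,i)$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{P:layered}$]
 Apply Lemma~\ref{L:triple} with $n=2(r+1)$, and let $g$ be the lower left $(r+1)\times(r+1)$ block of the
 transition matrix, with rows and columns numbered from $1$.
 It is bilinearly real by Lemma~\ref{L:bilinear}.
 By Lemma~\ref{L:transition}, the areas $L_{k,i}$ of its squares are layered by $k-i$ or by $i-k$.
 Reversing the order of both the rows and the columns preserves areas and exchanges these cases, so we may
 assume the first.

 Scale $g$ so that the entries in its first row and last column are $1$.
 For $k>1$ and $i\leq r$, the number $-\log|g_{k,i}|$ is then the area of the rectangle with rows $1,k$ and
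 columns $i,r+1$.
 Among the squares $(k',i')$ of this rectangle, only $(k-1,i)$ attains the largest value of $k'-i'$.
 Thus $-\log|g_{k,i}|\sim L_{k-1,i}$, and these numbers are layered by $k-i$.
 Deleting the first row and the last column gives the required matrices.
\end{proof}

%
\section{A square system with nonreal solutions}\label{S:system}

\begin{proposition}\label{P:nonreal}
 There is an integer $r$ with the following property.
 Every sequence of real $r\times r$ matrices $g$ for which the numbers $-\log|g_{k,i}|$ are layered by $k-i$
 contains a matrix that is not bilinearly real.
\end{proposition}

We first describe the system and its binomial core, and then give the proof.

\subsection{The system}
Rows and columns are both indexed by integers, so we may place them along one line.
Consider the word
\begin{equation}\label{Eq:word}
  \lb{6}\ a_0\ {*}\ \lb{5}\ \lb{1}\ b_0\,c_0\ \rb{1}\ \lb{4}\ c_1\ \lb{2}\ d_0\,e_0\ \rb{2}\
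  \lb{3}\ e_1\,f_0\ \rb{3}\ \rb{4}\ \rb{5}\ \rb{6}\ \ f_1\,e_2\,d_1\,c_3\,b_1\,a_3\,.
\end{equation}
Its letters are columns, and its brackets and the star are rows.
The columns with the same letter support one of six column vectors $a,b,c,d,e,f$.
The two brackets with label $j$ support a row vector $\varphi_j$, and the star alone supports a row vector
$\varphi_*$.
Both families of supports are noncrossing.

Give each symbol a \demph{degree}.
The degree of a letter is its subscript.
Closing brackets and the star have degree zero.
The degrees of the opening brackets are in the following table, which also \demph{links} each row vector to
some of the column vectors.
\[
 \begin{array}{l|ccccccc}
   \mbox{row vector}&\varphi_1&\varphi_2&\varphi_3&\varphi_4&\varphi_5&\varphi_6&\varphi_*\\\hline
   \mbox{degree of opening bracket}&1&1&1&2&1&3&\\
   \mbox{linked column vectors}&b,c&d,e&e,f&c,e&b,d,f&a,c&a
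 \end{array}
\]
A \demph{cell} is a pair consisting of a row and a column, and its degree is the sum of their degrees.
It is \demph{visible} if its row precedes its column in the word.
Each cell gives a term in exactly one of the $42$ equations $\varphi\,g\,z=0$.
Every equation has a visible cell, because each column vector has a column at the end of the word.
The \demph{initial cells} of an equation are its visible cells of least degree.
We also give the cell $(*,a_0)$ the exceptional degree $3$ and count it as an initial cell of
$\varphi_*\,g\,a=0$, along with $(*,a_3)$.

\begin{example}\label{Ex:binomial}
 The equation of each linked pair has exactly two initial cells.
 When the row vector is $\varphi_j$, each of its brackets is paired with the next column of the column
 vector.
 For instance, the initial cells of $\varphi_4\,g\,c$ are $(\lb{4},c_1)$ and $(\rb{4},c_3)$, both of degree
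 $3$.

 Set the coordinates at $a_0,\dotsc,f_0$, at the closing brackets, and at the star equal to $1$.
 Write $\lambda_j$ for the coordinate at $\lb{j}$, and name each remaining coordinate after its column.
 Keep only the two initial terms for each linked pair.
 Give them coefficients $1$ and $-1$, except that $(*,a_0)$ has coefficient $\delta$.
 This gives fourteen equations in fourteen unknowns,
 \begin{equation}\label{Eq:binomials}
 \begin{aligned}
   \lambda_1&=b_1\,,\quad \lambda_1=c_1\,,\qquad&
   \lambda_2&=d_1\,,\quad \lambda_2=e_1\,,\\
   \lambda_3e_1&=e_2\,,\quad \lambda_3=f_1\,,&
   \lambda_4c_1&=c_3\,,\quad \lambda_4=e_2\,,\\
   \lambda_5&=b_1\,,\quad \lambda_5=d_1\,,\quad \lambda_5=f_1\,,\qquad&
   \lambda_6&=a_3\,,\quad \lambda_6=c_3\,,\quad \delta=a_3\,.
 \end{aligned}
 \end{equation}
 With $t=\lambda_5$, they say that $b_1=c_1=d_1=e_1=f_1=t$, then that $e_2=t^2$, then that $a_3=c_3=t^3$,
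 and finally that $t^3=\delta$.
 In particular, when $\delta=1$ the point with all coordinates equal to $1$ is a nondegenerate solution.
 \hfill$\diamond$
\end{example}

There remain $28$ unlinked pairs, and we add one unknown for each of them.
For each unlinked pair, choose an initial cell $(k,i)$ of its equation.
Insert a new column $i'$, a \demph{twin} of $i$, into the word before $i$, with only other twins of $i$
between them.
It belongs to the same column vector as $i$ and has the same degree.
The supports remain noncrossing, and the least degree of a visible cell in each equation is unchanged.
We define visible and initial cells for the longer word as before, with $(*,a_0)$ still the only
exceptional cell.
With the normalizations of Example~\ref{Ex:binomial}, we now have a square noncrossing system of $42$
equations in $42$ unknowns.

Its \demph{initial system} keeps only the terms of the initial cells.
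In it, $(*,a_0)$ has coefficient $1$ and the other coefficients are parameters.

\begin{lemma}\label{L:initial}
 Suppose that the parameters lie in an algebraically closed field of characteristic zero and are
 algebraically independent over $\Q$.
 Then the initial system has a nondegenerate solution with no zero coordinate.
\end{lemma}

\begin{proof}
 The existence of such a solution is a Zariski-open condition on the parameters that is defined over $\Q$.
 It suffices to find one choice of parameters that satisfies it.
 For the linked pairs, take the equations~\eqref{Eq:binomials} with $\delta=1$.
 For an unlinked pair, give its chosen cell $(k,i)$ the coefficient $1$, give the cell $(k,i')$ of its twin
 the coefficient $-1$, and give the others the coefficient $0$.
 These choices do not conflict, as each cell occurs in only one equation.
 Where all coordinates are nonzero, the equation of an unlinked pair says that the coordinate at $i'$ equals
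 the coordinate at $i$.
 By Example~\ref{Ex:binomial}, the point with all coordinates equal to $1$ is a nondegenerate solution.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{P:nonreal}$]
 Assign increasing positive integers to the symbols of the word, including the twins, and call $k-i$ the
 \demph{depth} of the cell $(k,i)$.
 A cell is visible exactly when its depth is negative.
 We require that all cells have distinct depths, and that $(*,a_0)$ have the least positive depth.
 To arrange this, choose generic rational positions with the star very close to $a_0$, and clear
 denominators.
 Let $r$ be the largest integer used.
 Every $r\times r$ matrix $g$ now gives an instance of our system.

 Fix a nonprincipal ultrafilter on the positive integers.
 Our sequence of matrices becomes a single matrix $g$ over the ultrapower $\R^*$ of $\R$.
 This is a real closed field, and $\C^*:=\R^*(\sqrt{-1})$ is algebraically closed.
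 The entries of $g$ at our cells are nonzero and infinitesimal.
 By the layering, each is smaller in absolute value than every power of the entry at any cell of smaller
 depth.

 Let $\tau$ be the least absolute value of a visible entry, and set
 \[
    \calO\ :=\ \{z\in\C^*\ :\ |z|\leq\tau^{-s}\mbox{ for some positive integer }s\}\,.
 \]
 This is a valuation ring whose maximal ideal $\frakm$ consists of those $z$ with $|z|<\tau^s$ for all $s$.
 Since $\C^*$ is algebraically closed, $\calO$ is Henselian and $\calO/\frakm$ is algebraically closed.
 The visible entries are units of $\calO$.
 Of two distinct monomials in them, one is infinitely larger than the other, as we see from the deepest
 entry whose exponents differ.
 A nonzero rational polynomial in the visible entries is therefore a unit, so their residues are
 algebraically independent over $\Q$.
 The entry $\delta:=g_{*,a_0}$ lies in $\frakm$.
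 Every other invisible entry lies in $\delta^s\frakm$ for all $s$.

 Let $\varepsilon\in\C^*$ be any cube root of $\delta$.
 Replace each unknown of degree $j$ by $\varepsilon^j$ times a new unknown.
 Divide each equation by $\varepsilon^j$, where $j$ is now the degree of its initial cells.
 The resulting system has coefficients in $\calO$, and modulo $\frakm$ it is the initial system whose
 parameters are the residues of the visible entries.
 This reduction is the same for all three choices of $\varepsilon$.
 Fix a solution of it as in Lemma~\ref{L:initial}.
 By Hensel's lemma, for each $\varepsilon$ it lifts to a nondegenerate solution over $\calO$.
 In the original unknowns this solution has $b_1=\varepsilon\,\xi(\varepsilon)$, where $\xi(\varepsilon)$ is a
 unit whose residue does not depend on $\varepsilon$.

 Let $\omega\in\C$ be a primitive cube root of unity.
 The ratio of the values of $b_1$ for $\omega\varepsilon$ and for $\varepsilon$ is congruent to $\omega$
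 modulo $\frakm$.
 Every element of $\R^*$ has distance at least $\sqrt3/2$ from $\omega$, so this ratio is not in $\R^*$.
 Thus the system has a nondegenerate solution with $b_1\notin\R^*$.
 This is a first-order statement about the entries of $g$.
 By \L o\'s's theorem, for some matrix in the original sequence the system has a nondegenerate solution with
 $b_1\notin\R$.
 That solution is isolated and not real.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
 If there were no such $n_0$, then Lemma~\ref{L:start} would give general, uniformly real triples in $\R^N$
 for arbitrarily large $N$.
 Proposition~\ref{P:layered} would then contradict Proposition~\ref{P:nonreal}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{C:distance}$]
 Set $N=n_0$, $n=3N$, $k_2=k_3=\binom{N}{2}$, and $k_1=\binom{n}{2}-2\binom{N}{2}$.
 Suppose that the intersection is transverse and has only real points.
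 This persists under small real perturbations.
 We may therefore assume that $W:=F^1_N$ is in general position relative to $F^2$ and $F^3$, and that every
 Schubert problem for the triple induced on $W$ is transverse.
 By Theorem~\ref{T:main}, one of these problems $(w_1,w_2,w_3)$ has a nonreal solution $\Phi'$.

 Set $l_i:=k_i-|w_i|$ for $i=2,3$, and $l_1:=\binom{2N}{2}-l_2-l_3$.
 These numbers are nonnegative.
 Let $H$ be an ample class on $\Fl(2N)$.
 Since $H^{l_1}H^{l_2}H^{l_3}\neq0$, some three Schubert classes of codimensions $l_1,l_2,l_3$ have nonzero
 product.
 So there is a flag $\Phi''$ in $\C^n/W$ that lies in Schubert varieties of these codimensions for the
 induced triple.

 Concatenate $\Phi'$ and $\Phi''$ to obtain a nonreal flag in $\C^n$ through $W$.
 The codimension of its Schubert cell relative to $F^i$ is the sum of those of $\Phi'$, of $\Phi''$, and of
 $W$ in its Grassmannian.
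 The last is $2N^2$ for $i=1$ and is $0$ for $i=2,3$.
 As $2N^2+|w_1|+l_1=k_1$, the sum is at least $k_i$ for each $i$.
 The flag thus lies in $Y_{k_1}F^1\cap Y_{k_2}F^2\cap Y_{k_3}F^3$, which is a contradiction.
\end{proof}

For the last corollary we recall the rule of Hodges and Yin~\cite[Thms.~1.3 and~1.5]{HY}.
Their three flags are the standard flag, the opposite coordinate flag, and the translate of the standard
flag by a lower triangular matrix $g$ of indeterminates.
For these flags all Schubert problems are transverse.
They choose a monomial valuation on $\C(g)$ with values in a lexicographically ordered group
$\Gamma=\Q^{\binom{n+1}{2}}$, and extend it to the algebraic closure.
The values $\omega_p$ of the entries $g_p$ must form a basis of $\Gamma$ and satisfy the strict Monge
inequalities.
Each solution then carries a unique consistent label.
Two solutions carry the same label exactly when their Deodhar parameters have the same valuations, and the
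weight of a label is the number of solutions that carry it.

\begin{proof}[Proof of Corollary~$\ref{C:weights}$]
 Send $g_p$ to $t^{\omega_p}$ in the Hahn series field $\R((t^\Gamma))$, which is real closed.
 Its algebraic closure $\C((t^\Gamma))$ contains all solutions, and its valuation extends the chosen one.
 Complex conjugation fixes the three flags and preserves valuations.
 The Deodhar parametrization is defined over $\Q$, so conjugation permutes the solutions that carry any
 given label.
 If every weight were one, it would fix every solution of every Schubert problem.
 There would then be three flags over a real closed field for which all Schubert problems on $\Fl(n)$ are
 transverse with all solutions defined over that field.
 By Tarski's transfer principle there would be such flags over $\R$, contrary to Theorem~\ref{T:main}.
\end{proof}

\end{document}
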